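\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\newtheorem{mthm}{Theorem}
\newtheorem{mque}[mthm]{Question}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}
\title{Flag vectors detect non-shellability of PL-spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
By the $g$-theorem for spheres, every simplicial sphere has the flag vector of a shellable one. We show that this fails for non-simplicial spheres, already at the level of linear inequalities. For every $d\geq6$ we give a linear flag inequality that holds for all shellable strongly regular $(d-1)$-spheres, and fails for a PL-sphere whose cells are simplices and prisms. Applications to polytopes and complete toric varieties are given.
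\end{abstract}
\maketitle

\section{Introduction}
The question behind McMullen's $g$-conjecture is whether the face numbers of a sphere are constrained by its topology alone, or whether convexity and shellability impose something more. For simplicial spheres the answer is now known.

\begin{mthm}[$g$-theorem for spheres]\label{thm:g}
Every simplicial $(d-1)$-sphere has the $f$-vector of a simplicial $d$-polytope.
\end{mthm}

This combines the construction of Billera and Lee \cite{BL} with the Lefschetz theorems of Adiprasito \cite{A} and Papadakis--Petrotou \cite{PP}. For PL-spheres, Fan \cite{F} gave a proof by bistellar moves. Since polytopes are shellable \cite{BM}, counting faces can never show that a simplicial sphere is not shellable.

To ask the same question for general cells, we need some notions. A \emph{strongly regular $(d-1)$-sphere} $X$ is a regular CW decomposition of the PL $(d-1)$-sphere in which any two closed cells meet in a closed cell, possibly empty. For $S\subset\{0,\dots,d-1\}$, the \emph{flag number} $f_S(X)$ counts the chains of faces whose set of dimensions is $S$. These numbers form the \emph{flag vector} of $X$. If $X$ is simplicial, it carries the same information as the $f$-vector.

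\begin{mque}\label{que}
If a linear inequality holds for the flag vectors of all shellable strongly regular $(d-1)$-spheres, does it hold without shellability?
\end{mque}

The corresponding question has a positive answer both in a smaller and in a larger class. For simplicial spheres this is Theorem \ref{thm:g}. For arbitrary regular CW spheres, Stanley \cite{S94} showed that nonnegativity of the $cd$-index implies every linear inequality valid for the $S$-shellable ones, and Karu \cite{K06} proved this nonnegativity with no shellability assumption.

Less is known in between. Ziegler \cite{Z} asked whether the flag cones of polytopes and of strongly regular spheres can be separated. Brinkmann and Ziegler \cite{BZ1,BZ2} found individual flag vectors and $f$-vectors of $3$-spheres that belong to no polytope, and raised the problem for cones and for higher dimensions. Their first example is shellable. Hinman \cite{H} showed that shellability does not bound the fatness of $3$-spheres.

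Our main result answers Question \ref{que} negatively.

\begin{mthm}\label{thm:main}
For every $d\geq6$ there is an explicit linear combination $\Lambda_d$ of flag numbers with the following properties.
\begin{enumerate}[(a)]
\item $\Lambda_d(X)\geq0$ for every shellable strongly regular $(d-1)$-sphere $X$.
\item $\Lambda_d(X)<0$ for some strongly regular $(d-1)$-sphere $X$ whose cells are simplices and prisms over simplices.
\end{enumerate}
In particular, no strongly regular sphere with the flag vector in {\rm(b)} is shellable.
\end{mthm}

We prove (a) under the weaker assumption that $X$ is partitionable (Definition \ref{def:part}). This includes all complete fans.

The idea is as follows. Take a triangulated closed hypersurface $M$ of the sphere, thicken it to a layer of prisms, and triangulate the rest. Suitable flag counts ignore simplices, and so recover the face numbers of $M$ in positive dimensions. If $M$ has enough homology, it violates an inequality satisfied by all shellable complexes. In Section \ref{sec:lift} we show that this inequality lifts to all shellable spheres, with an error term that is linear in the flag vector and vanishes on simplices and prisms. The key step is a linear stability statement for the lower bound theorem (Lemma \ref{lem:stab}). The hypersurfaces are constructed in Section \ref{sec:ex}.

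Section \ref{sec:app} contains applications. There Theorem \ref{thm:g} is used to show that our spheres satisfy the toric $g$-inequalities and all convolution inequalities.

The method does not decide Question \ref{que} for $d=4,5$. It also leaves open two other extensions of the $g$-conjecture: the numerical one to rational homology spheres, and the one to toric $g$-vectors of strongly regular spheres.

\section{Preliminaries}
\subsection{Notations and conventions}
Throughout, $n=d-1$, so that $X$ and its facets have dimension $n$. A \emph{ridge} is a face of codimension one, and a \emph{complete flag} is a maximal chain of nonempty faces. For a face $F$ of $X$, the numbers $f_S(F)$ are those of $\partial F$.

Every interval in the face lattice of a strongly regular sphere is again the face lattice of a strongly regular sphere, and so is its order dual. A $j$-dimensional cell has at least $j+1$ facets. Hence its boundary has at least $(j+1)!$ complete flags, with equality only if the cell is a simplex.

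A \emph{homology sphere} is a simplicial complex $\Delta$ such that the link $\lk_\sigma\Delta$ of every face, including $\emptyset$, has the $\mathbb Z/2$-homology of a sphere of dimension $\dim\Delta-|\sigma|$. We write $\Delta-v$ for the deletion of a vertex $v$.

\subsection{Shellings and partitions}
The following notion is a form of the signability of Kleinschmidt and Onn \cite{KO}.

\begin{Def}\label{def:part}
A strongly regular sphere $X$ is \emph{partitionable} if one can choose, for each facet $F$, a set $U_F$ of ridges contained in $F$ with the following property. For every nonempty face $G$ there is exactly one facet $F\supset G$ such that all ridges $R$ with $G\subset R\subset F$ belong to $U_F$. We then say that $G$ is \emph{assigned} to $F$.
\end{Def}

We recall the two standard sources of partitions.

\begin{lem}\label{lem:part}
Shellable strongly regular spheres are partitionable. So is the cell decomposition of $S^{d-1}$ given by any complete fan of pointed cones in $\Rr^d$.
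\end{lem}
\begin{proof}
In a shelling, each facet $F$ meets the union of the earlier facets in a union of ridges. Let $U_F$ consist of the other ridges in $F$. Then a face is assigned precisely to the first facet containing it.

For a fan, choose a generic vector $\xi$, and let $U_F$ consist of the facets of the maximal cone $F$ whose inner normals are positive on $\xi$. Let $x$ lie in the relative interior of a cone $G$. Then $G$ is assigned to $F$ if and only if $x+t\xi\in F$ for all small $t>0$. This holds for exactly one $F$.
\end{proof}

\subsection{Admissible forms}
We regard the $h$-numbers of $(n-1)$-dimensional simplicial complexes as linear forms in independent variables $f_{-1},f_0,\dots,f_{n-1}$:
\begin{equation}\label{eq:h}
h_i=\sum_{j=0}^i(-1)^{i-j}\binom{n-j}{n-i}f_{j-1},\qquad f_{j-1}=\sum_{i=0}^j\binom{n-i}{n-j}h_i.
\end{equation}
For a triangulated closed $(n-1)$-manifold $M$, Klee's relations \cite{Kl} read
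\begin{equation}\label{eq:klee}
h_{n-i}(M)-h_i(M)=(-1)^i\binom ni\bigl(\chi(M)-\chi(S^{n-1})\bigr).
\end{equation}

\begin{Def}
A linear form $\alpha=\sum_{i=0}^np_ih_i$ is \emph{admissible} if all $p_i\geq0$ and $\alpha$ involves neither $f_{-1}$ nor $f_0$. We then write $\alpha=\sum_{j=2}^nc_jf_{j-1}$ and $|\alpha|=\max_j|c_j|$.
\end{Def}

Comparing the coefficients of $h_{n-u}$ by means of \eqref{eq:h}, we get
\begin{equation}\label{eq:pos}
\sum_{s=0}^{n-2}c_{n-s}\binom us=p_{n-u}\geq0\qquad\text{for }0\leq u\leq n.
\end{equation}

\subsection{The lower bound theorem}
A \emph{stacked ball} is built from a simplex by repeatedly attaching a simplex with one new vertex along a boundary ridge. If it has $t$ facets and dimension at least $2$, its interior faces are these facets and $t-1$ ridges. A \emph{stacked sphere} is the boundary of a stacked ball.

For a homology $(n-1)$-sphere $\Delta$, put
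\[\eps(\Delta)=f_{n-1}(\Delta)-(n-1)f_0(\Delta)+(n+1)(n-2).\]

\begin{thm}[Barnette \cite{B}, Kalai \cite{K87}; see also \cite{T}]\label{thm:lbt}
Let $\Delta$ be a homology $(n-1)$-sphere with $n\geq4$. Then $f_1\geq nf_0-\binom{n+1}2$ and $\eps(\Delta)\geq0$. Moreover, $\eps(\Delta)=0$ if and only if $\Delta$ is stacked.
\end{thm}

A \emph{missing facet} of $\Delta$ is an $n$-set $r\notin\Delta$ all of whose proper subsets are faces. By Alexander duality, it splits $\Delta$ as a connected sum. That is, $\Delta=(\Delta_1\cup\Delta_2)\setminus\{r\}$, where $\Delta_1$ and $\Delta_2$ are homology $(n-1)$-spheres with fewer vertices whose intersection is the full simplex on $r$.

\section{Lifting inequalities to partitionable spheres}\label{sec:lift}
Let $X$ be a strongly regular $n$-sphere. For $2\leq j\leq n$ define
\[z_j(X)=f_{\{j-1,j\}}(X)-(j+1)f_j(X)=\sum_{\dim G=j}\bigl(f_{j-1}(G)-j-1\bigr).\]
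A $j$-simplex contributes $0$ to this sum, and a $j$-dimensional prism over a simplex contributes $1$.

For a facet $F$ of $X$, put
\begin{align*}
a(F)&=f_{\{0,\dots,n-1\}}(F)-n!\,f_0(F),\\
b(F)&=f_0(F)-(n-1)f_{n-1}(F)+(n+1)(n-2),\\
e(F)&=b(F)+2(n!+1)\,a(F).
\end{align*}
The sum $e(X)=\sum_Fe(F)$ is a linear combination of flag numbers of $X$. A simple polytope has $a=0$. The pair $(f_0,f_{n-1})$ is $(n+1,n+1)$ for a simplex and $(2n,n+2)$ for a prism over a simplex, and both give $b=0$. So $e$ vanishes on these two cells.

\begin{thm}\label{thm:lift}
Let $n\geq5$ and $K=2^nn^2(n+1)$. Let $\alpha=\sum_{j=2}^nc_jf_{j-1}$ be admissible. Then every partitionable strongly regular $n$-sphere $X$ satisfies
\[\Lambda_\alpha(X):=\sum_{j=2}^nc_jz_j(X)+K|\alpha|\,e(X)\geq0.\]
\end{thm}

\subsection{Stability in the lower bound theorem}
Let $\Delta$ be a homology $(n-1)$-sphere. All functions in this subsection are defined on sets $\sigma$ of at most $n-2$ vertices, including $\emptyset$. They are extended by zero when the vertex set is enlarged, and $\|\cdot\|$ is the $\ell^1$-norm.

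Set $w_\Delta(\sigma)=0$ if $\sigma\notin\Delta$, and
\[w_\Delta(\sigma)=f_0(\lk_\sigma\Delta)-(n-|\sigma|+1)\qquad\text{if }\sigma\in\Delta.\]
For an $n$-set $r$, let $1_r(\sigma)$ be $1$ if $\sigma\subset r$, and $0$ otherwise.

\begin{lem}\label{lem:stab}
If $n\geq5$, there is a multiset $\RR$ of $n$-sets of vertices of $\Delta$ such that
\[\Bigl\|w_\Delta-\sum_{r\in\RR}1_r\Bigr\|\leq K\eps(\Delta).\]
\end{lem}

The two reductions used below, splitting along a missing facet and removing a vertex with stacked link, are familiar from work on the lower bound theorem (see e.g. \cite{K87,NN}). We measure their effect on $w_\Delta$.

\begin{proof}
For a set $\rho$ with $|\rho|\leq n$, define a function $\delta_\rho$ as follows. Its value at $\sigma$ is $1$ if $\sigma$ is obtained by removing one vertex from $\rho$, is $-(n-|\rho|+1)$ if $\sigma=\rho$, and is $0$ otherwise. Then
\begin{equation}\label{eq:delta}
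w_\Delta=\sum_{\rho\in\Delta}\delta_\rho,\qquad\|\delta_\rho\|\leq n+1.
\end{equation}
For an $n$-set $r$ we have $\delta_r=0$ and $\sum_{\rho\subset r}\delta_\rho=-1_r$.

We use induction on $f_0(\Delta)$. If $\Delta$ is the boundary of a simplex, then $w_\Delta=0$ and we take $\RR=\emptyset$. Otherwise there are three cases.

\emph{Case 1: $\Delta$ has a missing facet $r$.} Let $\Delta_1,\Delta_2$ be the two summands. By \eqref{eq:delta},
\[w_\Delta=w_{\Delta_1}+w_{\Delta_2}+1_r.\]
Together the summands have $2$ more facets and $n$ more vertices than $\Delta$. This gives $\eps(\Delta)=\eps(\Delta_1)+\eps(\Delta_2)$. So we may take $r$ together with the multisets for $\Delta_1$ and $\Delta_2$.

\emph{Case 2: $\Delta$ has no missing facet, and some vertex $v$ has a stacked link.} Write $\lk_v\Delta=\partial B$, where $B$ is a stacked $(n-1)$-ball with $t$ facets.

Suppose that $t=1$. The facet of $B$ is not a missing facet of $\Delta$, so it is a face. Then $\Delta$ contains, and hence equals, the boundary of an $n$-simplex. This was excluded, so $t\geq2$.

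If an interior ridge $\tau$ of $B$ were a face of $\Delta$, then $\tau\cup\{v\}$ would be a missing facet. Every facet of $B$ contains an interior ridge, so no interior face of $B$ belongs to $\Delta$. Therefore $\Delta'=(\Delta-v)\cup B$ is homeomorphic to $\Delta$. It is a homology sphere with one vertex fewer.

Since $\partial B$ has $t(n-2)+2$ facets,
\[\eps(\Delta)-\eps(\Delta')=t(n-2)+2-t-(n-1)=(n-3)(t-1)\geq t.\]
The faces lying in exactly one of $\Delta$ and $\Delta'$ are in bijection with the faces of $B$, of which there are at most $2^nt$. Hence \eqref{eq:delta} gives
\[\|w_\Delta-w_{\Delta'}\|\leq(n+1)2^nt\leq K\bigl(\eps(\Delta)-\eps(\Delta')\bigr).\]
So the multiset for $\Delta'$ also works for $\Delta$.

\emph{Case 3: no vertex link is stacked.} As $n-1\geq4$, Theorem \ref{thm:lbt} shows that $\eps(\lk_v\Delta)\geq1$ for every vertex $v$. We sum over $v$ and use the lower bound for $f_1(\Delta)$:
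\begin{align*}
f_0\leq\sum_v\eps(\lk_v\Delta)&=nf_{n-1}-2(n-2)f_1+n(n-3)f_0\\
&\leq nf_{n-1}-n(n-1)f_0+n(n+1)(n-2)=n\eps(\Delta).
\end{align*}
It follows that $f_{n-1}\leq\eps(\Delta)+(n-1)f_0\leq n^2\eps(\Delta)$. So $\Delta$ has at most $2^nn^2\eps(\Delta)$ faces, and $\|w_\Delta\|\leq K\eps(\Delta)$ by \eqref{eq:delta}. We take $\RR=\emptyset$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lift}}
Fix $\alpha$. Let $L$ be a strongly regular $(n-1)$-sphere and $U$ any set of its vertices. The \emph{rank} of a face is its dimension plus one. For a face $\lambda$ of rank $s\leq n-2$, possibly empty, put
\[w_L(\lambda)=\#\{\text{faces of rank }s+1\text{ containing }\lambda\}-(n-s+1).\]
This agrees with the earlier definition when $L$ is simplicial. Define
\[\Phi(L,U)=\sum_\lambda c_{n-\operatorname{rank}\lambda}\,w_L(\lambda),\]
where $\lambda$ runs over the faces of rank at most $n-2$ with all vertices in $U$.

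\begin{lem}\label{lem:simp}
If $L$ is simplicial, then $\Phi(L,U)\geq-K|\alpha|\,\eps(L)$.
\end{lem}
\begin{proof}
Take $\RR$ as in Lemma \ref{lem:stab}. Then
\[\Phi(L,U)\geq\sum_{r\in\RR}\sum_{s=0}^{n-2}c_{n-s}\binom{|r\cap U|}{s}-K|\alpha|\,\eps(L).\]
Each inner sum is nonnegative by \eqref{eq:pos}.
\end{proof}

\begin{lem}\label{lem:gen}
Let $F$ be a facet of $X$, and let $L$ be the sphere dual to $\partial F$. Then $\Phi(L,U)\geq-K|\alpha|\,e(F)$ for every $U$.
\end{lem}
\begin{proof}
Let $N$ be the number of complete flags of $L$ whose facet is not a simplex. The number $a(F)$ is the sum, over the facets of $L$, of the number of complete flags ending in that facet minus $n!$. Each non-simplex facet lies in at least $n!+1$ complete flags. Hence $N\leq(n!+1)a(F)$.

Subdivide the non-simplex cells of $L$ in order of increasing dimension, by coning the boundary of each from a new vertex. The result is a simplicial sphere $T$. Each new facet of $T$ is a union of facets of the barycentric subdivision of $L$, and lies in a non-simplex facet of $L$. So $T$ has at most $N$ new facets.

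Since $f_{n-1}(L)=f_0(F)$ and $f_0(T)\geq f_0(L)=f_{n-1}(F)$, we have $\eps(T)\leq b(F)+N$. Therefore
\begin{equation}\label{eq:e}
\eps(T)+N\leq e(F).
\end{equation}

Now expand $\Phi(L,U)$ and $\Phi(T,U)$. Each face $\lambda$ of rank $s$ in the sum gives a term $-c_{n-s}(n-s+1)$, which we attach to $\lambda$. It also gives a term $c_{n-s}$ for each face of rank $s+1$ containing it, which we attach to that larger face. The terms attached to simplex cells of $L$ are the same in the two expansions.

Every other term for $L$ comes from a face, or a pair of faces, that extends to one of the $N$ flags. So for each $s$ there are at most $N$ such terms of each kind. Their absolute values sum to at most $n(n+2)|\alpha|N$.

Every other term for $T$ is attached to a face of a new facet. There are at most $2^nN$ such faces, and the terms attached to each have total absolute value at most $(n+1)|\alpha|$. Consequently
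\[|\Phi(L,U)-\Phi(T,U)|\leq\bigl(n(n+2)+2^n(n+1)\bigr)|\alpha|N\leq K|\alpha|N.\]
Apply Lemma \ref{lem:simp} to $T$, and then use \eqref{eq:e}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lift}]
For each facet $F$, let $L_F$ be the sphere dual to $\partial F$. Its vertices are the ridges of $X$ contained in $F$, so $U_F$ is a set of vertices of $L_F$.

A face $G\subset F$ of dimension $j\geq2$ corresponds to a face $\lambda$ of $L_F$ of rank $n-j$, with $G=F$ corresponding to $\emptyset$. The facets of $G$ correspond to the faces of rank $n-j+1$ containing $\lambda$. Hence
\[w_{L_F}(\lambda)=f_{j-1}(G)-j-1.\]
Moreover, $G$ is assigned to $F$ exactly when all vertices of $\lambda$ lie in $U_F$. Every face is assigned once, so Lemma \ref{lem:gen} gives
\[\sum_{j=2}^nc_jz_j(X)=\sum_F\Phi(L_F,U_F)\geq-K|\alpha|\,e(X).\qedhere\]
\end{proof}

\section{Spheres with a layer of prisms}\label{sec:ex}
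By a \emph{hypersurface} we mean a triangulated closed PL $(n-1)$-manifold that is PL homeomorphic to the boundary of a compact $n$-dimensional PL submanifold of $S^n$.

\begin{prop}\label{prop:layer}
For every hypersurface $M$ there is a strongly regular $n$-sphere $X_M$ whose cells are simplices together with the prisms $\sigma\times[0,1]$, $\emptyset\neq\sigma\in M$. It satisfies $\Lambda_\alpha(X_M)=\alpha(M)$ for every admissible $\alpha$.
\end{prop}
\begin{proof}
Write $S^n=W_0\cup W_1$, where $W_0$ and $W_1$ are PL manifolds meeting in their common boundary $M$.

The given triangulation of $M$ extends to $W_i$. To see this, triangulate $W_i$ so that its boundary is a subdivision $M'$ of $M$. Attach a collar $M\times[0,1]$ carrying $M'$ on the attached end and $M$ on the free end. Then cone the prisms of the collar from interior points, in order of increasing dimension.

With these triangulations, put
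\[X_M=W_0\cup(M\times[0,1])\cup W_1,\]
where $W_i$ is attached along $M\times\{i\}$ and the middle prisms are not subdivided. By the collar theorem, $X_M$ is a PL-sphere.

Two prisms meet in a prism or not at all. A simplex of $W_i$ meets $\sigma\times[0,1]$ in its intersection with the simplex $\sigma\times\{i\}$ of $W_i$. Finally, $W_0$ and $W_1$ are disjoint. So $X_M$ is strongly regular.

By the remarks preceding Theorem \ref{thm:lift}, we have $e(X_M)=0$ and $z_j(X_M)=f_{j-1}(M)$ for $2\leq j\leq n$.
\end{proof}

It remains to find $\alpha$ and $M$ with $\alpha(M)<0$. We will use that, by \eqref{eq:h}, the coefficients of $f_{-1}$ and $f_0$ in $h_i$ are $(-1)^i\binom ni$ and $(-1)^{i-1}\binom{n-1}{n-i}$.

\begin{lem}\label{lem:odd}
Let $n\geq5$ be odd. Then
\[\alpha=(n-2)(h_0+h_n)+h_1+h_{n-1}\]
is admissible, and $\alpha(M)<0$ for some hypersurface $M$.
\end{lem}
\begin{proof}
The coefficient of $f_{-1}$ in $\alpha$ is $(n-2)(1-1)-n+n=0$. That of $f_0$ is $(n-2)+1-(n-1)=0$. So $\alpha$ is admissible.

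For a closed $(n-1)$-manifold, \eqref{eq:klee} gives $h_n=\chi-1$ and $h_{n-1}=h_1-n(\chi-2)$. As $h_1=f_0-n$, we obtain
\begin{equation}\label{eq:chi}
\alpha(M)=2\bigl(f_0(M)-\chi(M)\bigr).
\end{equation}

For $m\equiv7\pmod{12}$, the complete graph on $m$ vertices is the graph of a triangulated closed orientable surface $\Sigma$ \cite{R}. Its Euler characteristic is $m(7-m)/6$. Take $M=\Sigma\times\Sigma$ if $n=5$. If $n\geq7$, take $M=\Sigma\times\Sigma\times S^{n-5}$, where the last factor is the boundary of a simplex.

The staircase triangulation of $M$ uses only the product vertices. Hence $f_0(M)\leq nm^2$, whereas $\chi(M)\geq m^2(m-7)^2/36$. So $\alpha(M)<0$ for large $m$.

Finally, a product of hypersurfaces $A\subset\Rr^{k+1}$ and $B\subset\Rr^{l+1}$ is a hypersurface. Indeed, a bicollar of $A$ embeds $A\times\Rr^{l+1}$ in $\Rr^{k+l+1}$. If $B$ bounds $W\subset\Rr^{l+1}$, then $A\times B$ bounds $A\times W$ there.
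\end{proof}

For even $n$ the Euler characteristic of $M$ vanishes. We use instead manifolds with stacked vertex links, of the kind studied by Walkup \cite{W}.

\begin{lem}\label{lem:even}
Let $n\geq6$ be even. Then
\[\alpha=\binom n3(h_0+h_n)+h_3+h_{n-3}\]
is admissible, and $\alpha(M)<0$ for some hypersurface $M$.
\end{lem}
\begin{proof}
The coefficient of $f_{-1}$ in $\alpha$ is $2\binom n3-2\binom n3=0$. That of $f_0$ is $-\binom n3+\binom{n-1}2+\binom{n-1}3=0$. So $\alpha$ is admissible. For a closed $(n-1)$-manifold, \eqref{eq:klee} gives
\begin{equation}\label{eq:even}
\tfrac12\alpha(M)=\binom n3+h_3=f_2-(n-2)f_1+\binom{n-1}2f_0.
\end{equation}

Take five disjoint $(n+1)$-sets $\beta_1,\dots,\beta_5$. For each pair $i<j$, choose orderings $\beta_i=(x_0,\dots,x_n)$ and $\beta_j=(y_0,\dots,y_n)$. Join $\beta_i$ to $\beta_j$ by the chain of $n$-simplices
\[\{y_0,\dots,y_{t-1},x_t,\dots,x_n\},\qquad0\leq t\leq n+1.\]
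This chain leaves $\beta_i$ through the ridge opposite $x_0$, and enters $\beta_j$ through the ridge opposite $y_n$. Choose the orderings so that the four chains at each $\beta_i$ use four different ridges.

Let $H$ be the union of the ten chains. Let $\Gamma$ be the graph whose nodes are the $n$-simplices of $H$ and whose edges join consecutive simplices of a chain. It is a subdivision of $K_5$, with $10n+5$ nodes and $10n+10$ edges.

For each nonempty face $\sigma$ of $H$, the $n$-simplices containing $\sigma$ span a subtree of $\Gamma$. Indeed, if $\sigma\subset\beta_i$, they form a proper end segment of each of the four chains at $\beta_i$. Otherwise they form a segment of a single chain.

Different edges of $\Gamma$ at a node correspond to different ridges. So each ridge lies in at most two $n$-simplices. Now add the simplices containing a given vertex one at a time along their subtree. By the subtree property, each brings exactly one new vertex, and it is attached along a free ridge. Hence all vertex links of $H$ are stacked balls.

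Thus $H$ is a PL $n$-manifold whose interior faces are its $n$-simplices and the ridges corresponding to the edges of $\Gamma$. It is therefore a regular neighborhood of $\Gamma$, that is, a ball with $1$-handles attached.

Fix orientations of the five simplices $\beta_i$. Exchanging $x_1$ and $x_2$ in one chain reverses the orientation that this chain transports from $\beta_i$ to $\beta_j$, and does not change its two end ridges. So we may assume that $H$ is orientable. Then $H$ is a boundary connected sum of copies of $S^1\times D^{n-1}$, and embeds in $S^n$. Hence $M=\partial H$ is a hypersurface.

For $1\leq j\leq n-1$, every face of $H$ with $j$ vertices lies in $M$. A tree has one more node than edges, so the subtree property gives
\[f_{j-1}(M)=(10n+5)\binom{n+1}j-(10n+10)\binom nj.\]
The right side of \eqref{eq:even} equals $\binom n3+1$ at $f_{j-1}=\binom{n+1}j$, and equals $\binom n3$ at $f_{j-1}=\binom nj$. Therefore
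\[\alpha(M)=10\Bigl(2n+1-\binom n3\Bigr),\]
which is negative for $n\geq6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $n=d-1$, and take $\alpha$ and $M$ from Lemma \ref{lem:odd} or Lemma \ref{lem:even}. Put $\Lambda_d=\Lambda_\alpha$. Part (a) follows from Lemma \ref{lem:part} and Theorem \ref{thm:lift}. By Proposition \ref{prop:layer}, part (b) holds for $X=X_M$.
\end{proof}

\section{Applications of Theorem \ref{thm:main}}\label{sec:app}
\subsection{Polytopes and complete toric varieties}
The \emph{flag cone} of a class of spheres is the closed convex cone spanned by their flag vectors, with apex at the flag vector of the boundary of the simplex \cite{Z}. The form $\Lambda_d$ vanishes at this apex. So Lemma \ref{lem:part}, Theorem \ref{thm:lift} and Theorem \ref{thm:main}(b) give the following.

\begin{thm}
Let $d\geq6$. The inequality $\Lambda_d\geq0$ holds for every complete fan of pointed cones in $\Rr^d$. In particular, it holds for every convex $d$-polytope, and for the fan of every complete toric variety of dimension $d$, projective or not.

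The flag cone spanned by all complete fans together with all shellable strongly regular $(d-1)$-spheres is strictly smaller than the flag cone of all strongly regular $(d-1)$-spheres.
\end{thm}

For $d=6$ the form in Lemma \ref{lem:odd} is $\alpha=f_2-2f_3+3f_4$, and $K=4800$. The inequality becomes
\[(f_{\{2,3\}}-4f_3)-2(f_{\{3,4\}}-5f_4)+3(f_{\{4,5\}}-6f_5)+14400\,e\geq0.\]
The last constant is not optimized. For $m=19$, the manifold $M=\Sigma\times\Sigma$ has $361$ vertices and Euler characteristic $1444$. By \eqref{eq:chi}, the left side equals $-2166$ on the $5$-sphere $X_M$.

\subsection{Comparison with known inequalities}
Three standard families of linear inequalities hold for $d$-polytopes $P$:
\begin{enumerate}[(i)]
\item Kalai's convolutions $\sum_{\dim G=j}\beta(G)\gamma(P/G)\geq0$, where $0\leq j\leq d-1$ and $\beta,\gamma$ are linear forms in the flag numbers that are nonnegative on all polytopes of dimensions $j$ and $d-1-j$ respectively \cite{K88};
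\item nonnegativity of the toric $g$-vectors of $P$ and of its dual \cite{S87,K04};
\item the coefficientwise lower bound for the $cd$-index by that of the simplex, which holds for all Gorenstein* lattices \cite{EK}.
\end{enumerate}

\begin{thm}
For $d\geq6$, the inequality $\Lambda_d\geq0$ is not a consequence of {\rm(i)--(iii)}.
\end{thm}
\begin{proof}
We show that $X=X_M$ can be chosen to satisfy all three families. Its face lattice is Gorenstein*, which gives (iii).

Every cell of $X$ is a simple polytope. So for a nonempty face $G$, the quotient $X/G$ is a simplicial PL-sphere. By Theorem \ref{thm:g}, it has the flag vector of a polytope. This gives (i).

For (ii), remove an $n$-simplex from $W_0$ and glue in the boundary of a simplicial $d$-polytope $Q$ minus one facet. This only changes the triangulation of $W_0$, so $\Lambda_d(X)$ is unchanged and (i), (iii) still hold. The flag vector changes by $f(Q)-v$, where $f(Q)$ is the flag vector of $Q$ and the vector $v$ depends only on $d$.

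Let $\beta$ be the toric $g_i$ or its dual, where $1\leq i\leq d/2$. When $Q$ is the simplex, the operation can be repeated indefinitely within the class of polytopes, on which $\beta\geq0$. Since $\beta$ vanishes on the simplex, this forces $\beta(v)\leq0$.

When $Q$ is the cross-polytope we have $\beta(Q)>0$, because the cross-polytope and the cube both have positive toric $g$-numbers in this range (see \cite{S87}). So each such operation increases $\beta(X)$ by at least one. After finitely many of them, (ii) holds.
\end{proof}

We have not compared $\Lambda_d\geq0$ with Ehrenborg's lifted inequalities \cite{E}.

\end{document}
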